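# The optimal remainder in Harnack's inequality for discrete dynamic programming equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arroyo, Blanc and Parviainen proved a Harnack inequality for dynamic programming equations of step size $\varepsilon$, with a remainder that is a power of $\varepsilon$. We determine exactly which remainders are admissible. The remainder can be taken to be $e^{-a/\varepsilon}$ if and only if $a$ is smaller than an explicit constant. Our estimate allows nonsymmetric steps and a drift, and it measures the right-hand side in an $L^p$-type norm with $p$ below the dimension. We also prove a weak Harnack inequality without remainder. Finally, we replace the uniform noise in the equation by a single-scale condition, which for linear equations without drift is necessary and sufficient.

## 1. Introduction

Throughout, $N\ge2$ and $u:\mathbb R^N\to\mathbb R$ is bounded and Borel. The function $f\ge0$ is bounded and has bounded support. Balls are open, $\operatorname{avg}_B$ is the Lebesgue average over $B$, and all suprema and infima are pointwise.

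Fix $\Lambda\ge1$, $\alpha\in(0,1)$, $\beta=1-\alpha$ and $b\ge0$. For a probability measure $\nu$ on $\overline B_\Lambda$ put
$$
L_\nu u(x)=\varepsilon^{-2}\Big(\alpha\int u(x+\varepsilon z)\,d\nu(z)+\beta\operatorname{avg}_{B_\varepsilon(x)}u-u(x)\Big).
$$
Let $L^+u(x)$ and $L^-u(x)$ be the supremum and infimum of $L_\nu u(x)$ over all $\nu$ with $|\int z\,d\nu|\le b\varepsilon$. We study the inequalities
$$
L^+u\ge -f,\qquad L^-u\le f. \tag{1}
$$
The extremal operators of [1, 2] use only symmetric $\nu$, so (1) is a weaker hypothesis than the one made there.

### Previous results

For symmetric $\nu$ and constant $f=\rho$, Arroyo, Blanc and Parviainen proved an asymptotic Hölder estimate [1, 2]. They also proved [1, Theorem 5.5] that a function $u\ge0$ satisfying the extremal inequalities in $B_7$ obeys
$$
\sup_{B_1}u\le C\Big(\inf_{B_1}u+\rho+\varepsilon^{\kappa}\sup_{B_3}u\Big) \tag{2}
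$$
for some $\kappa>0$, and that the last term cannot be omitted. For normalized supersolutions they obtained the tail bound $Ce^{-c\sqrt{\log t}}$ for the measure of $\{u>t\}$ [1, Lemma 4.4]. This does not give an $L^q$ bound for any $q>0$. In [3] they extended the Hölder estimate to certain nonsymmetric operators with drift. To my knowledge, (2) is the best Harnack inequality available for this class.

Harnack inequalities without remainder are known for tug-of-war with noise [11] and for difference operators on meshes [9, 10]. De Silva and Savin [6] proved oscillation decay and a weak Harnack estimate in measure for functions that satisfy a comparison principle above a small scale and a weak Harnack property at that scale.

### New results

For $g\ge0$ and $t,p>0$ write
$$
g^{[t]}(x)=\sup_{B_t(x)}g,\qquad \|g\|_{p,t}=\|g^{[t]}\|_{L^p(\mathbb R^N)}.
$$

**Theorem 1.** *There is $p=p(N,\Lambda,\alpha)\in(N/2,N)$ with the following property. Let $0<r<R$ and*
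$$
a_*=\frac{R-r}{\Lambda}\operatorname{arccosh}\frac1\alpha .
$$

*(a) For every $a\in(0,a_*)$ there are $C,\varepsilon_0>0$, depending only on $N,\Lambda,\alpha,b,r,R,a$, such that for $\varepsilon<\varepsilon_0$ every $u\ge0$ satisfying (1) in $B_R$ obeys*
$$
\sup_{B_r}u\le C\Big(\inf_{B_r}u+\|f\|_{p,\varepsilon}\Big)+e^{-a/\varepsilon}\sup_{B_R}u. \tag{3}
$$

*(b) Conversely, let $R'\ge R$, $C>0$ and $E(\varepsilon)\ge0$. Suppose that, for all small $\varepsilon$,*
$$
\sup_{B_r}u\le C\Big(\inf_{B_r}u+E(\varepsilon)\sup_{B_R}u\Big) \tag{4}
$$
*whenever $u\ge0$ solves a linear equation $L_{\nu_x}u(x)=0$ in $B_{R'}$, with $(\nu_x)$ a Borel family of symmetric measures supported in $B_\Lambda$. Then there is $a<a_*$ such that $E(\varepsilon)\ge e^{-a/\varepsilon}$ for all small $\varepsilon$.*

In particular, $\varepsilon^\kappa$ in (2) can be replaced by $e^{-a/\varepsilon}$ **if and only if** $a<2\Lambda^{-1}\operatorname{arccosh}(1/\alpha)$. The endpoint fails.

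If $f$ vanishes outside $B_R$, then $\|f\|_{p,\varepsilon}\le C\sup f$. The plain $L^p$ norm cannot be used in (3), as the pair $u=\mathbf 1_{\{0\}}$, $f=\varepsilon^{-2}\mathbf 1_{\{0\}}$ shows.

**Theorem 2.** *There is $q=q(N,\Lambda,\alpha)>0$ such that, if $0<r<R$, $u\ge0$, $L^-u\le f$ in $B_R$ and $\varepsilon<\varepsilon_0$, then*
$$
\|u\|_{L^q(B_r)}\le C\Big(\inf_{B_r}u+\|f\|_{p,\varepsilon}\Big).
$$
*Here $C$ and $\varepsilon_0$ depend only on $N,\Lambda,\alpha,b,r,R$. If in addition $L^+u\ge-f$ and $u(x)\le A\operatorname{avg}_{B_{\Lambda\varepsilon}(x)}u+\varepsilon^2f(x)$ in $B_R$, then (3) holds without its last term, with constants depending also on $A$.*

The last statement applies to linear equations whose $\nu_x$ have uniformly bounded densities, such as the ellipsoid process of [4].

We next drop the uniform noise. Fix $\lambda\in(0,1/N]$ and a step length $h>0$ with $bh\le\lambda/2$, and put $K=8/\lambda$. Let $\mathcal P$ be the set of probability measures $\mu$ on $\overline B_1$ such that
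$$
\Big|\int z\,d\mu\Big|\le bh,\qquad \int (z\cdot e)^2d\mu\ge\lambda\quad\text{for all }|e|=1.
$$
Let $\mathcal M^+u(x)$ and $\mathcal M^-u(x)$ be the supremum and infimum over $\mu\in\mathcal P$ of $h^{-2}\int(u(x+hz)-u(x))\,d\mu(z)$. Consider
$$
\mathcal M^+u\ge-f,\qquad \mathcal M^-u\le f. \tag{5}
$$
These inequalities alone imply neither a Hölder nor a Harnack estimate, since $u=\mathbf 1_{h\mathbb Z^N}$ satisfies them with $f=0$. One further condition, at scale $h$, is enough.

**Theorem 3.** *Let $0<r<R$, $n\ge K$, $\omega\in(0,1)$ and $A\ge0$. Suppose $u$ satisfies (5) in $B_R$, and*
$$
\operatorname*{osc}_{B_{Kh}(x)}u\le\omega\operatorname*{osc}_{B_{nh}(x)}u+Ah^2\sup f\qquad\text{whenever }B_{nh}(x)\subset B_R. \tag{O}
$$
*Then, for $h<h_0$,*
$$
|u(x)-u(y)|\le C\Big(\operatorname*{osc}_{B_R}u+\|f\|_{p,h}\Big)(|x-y|+h)^\gamma\qquad(x,y\in B_r).
$$
*If $u\ge0$, then also*
$$
\sup_{B_r}u\le C\Big(\inf_{B_r}u+\|f\|_{p,h}\Big)+e^{-c/h}\sup_{B_R}u .
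$$
*Here $p=p(N,\lambda)\in(N/2,N)$, and $C,c,\gamma,h_0>0$ depend only on $N,\lambda,b,n,\omega,A,r,R$.*

In Section 7 we verify (O) for (1) and for singular noises, such as the uniform measure on a sphere. We also show that, for linear equations without drift, (O) is equivalent to each of the two conclusions in scale-invariant form.

### Method

We work with the envelopes
$$
\underline u(x)=\inf_{B_{Kh}(x)}u,\qquad \overline u(x)=\sup_{B_{Kh}(x)}u,
$$
which are semicontinuous and hence Borel. Under (5) alone, $\underline u$ satisfies a weak Harnack inequality and $\overline u$ a local maximum principle, both without remainder. The remainder arises only when the two envelopes are compared, and an explicit barrier makes that comparison sharp.

Several ingredients are adapted from earlier work:

- Lemma 4 is a variant of estimates in [9] and [6, Lemma 3.1].
- The improvement from $L^N$ to $L^p$ follows the idea of Fabes and Stroock [7].
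- Section 4 follows the Krylov–Safonov scheme [5], with sliding paraboloids as in [6, 12].
- The iteration of averages in Section 5 comes from [1, Lemma 4.2].

## 2. Preliminaries

We use $\mathcal M^-(-u)=-\mathcal M^+u$ and
$$
\mathcal M^-u+\mathcal M^-v\le\mathcal M^-(u+v)\le\mathcal M^-u+\mathcal M^+v .
$$
Rescaling $B_\rho(x_0)$ to $B_1$ replaces $(h,b,f)$ by $(h/\rho,\ b\rho,\ \rho^2f(x_0+\rho\,\cdot))$. We write $b_0=b_0(N,\lambda)>0$ for a small constant, which will be decreased finitely many times. Up to and including Proposition 9, all constants depend only on $N$ and $\lambda$.

For $\mu\in\mathcal P$ and $|e|=1$ we have $2(z\cdot e)_+\ge (z\cdot e)^2+z\cdot e$ on $\overline B_1$. Hence
$$
\int(z\cdot e)_+\,d\mu\ge\frac2K,\qquad\text{and therefore}\qquad \mu\{z\cdot e\ge1/K\}\ge\frac1K. \tag{6}
$$
Expanding the square gives
$$
\lambda/2\le\mathcal M^\pm\big(|\cdot-y|^2\big)(x)\le2\qquad\text{if } b|x-y|\le\lambda/4. \tag{7}
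$$
For $t\ge s$, the ball $B_t$ is covered by at most $(3t/s)^N$ balls of radius $s$. Also $f^{[h]}\ge f(x)$ on $B_h(x)$. Thus
$$
\|g\|_{q,t}^q\le(3t/s)^N\|g\|_{q,s}^q,\qquad h^2\sup f\le Ch^{2-N/p}\|f\|_{p,h}. \tag{8}
$$

We partition $\mathbb R^N$ into a grid of half-open cubes of diameter $h/K$, called *cells*.

Let $F$ be locally bounded and Borel, let $D\subset\mathbb R^N$, and let $\eta\ge0$. Call $\xi$ an *$\eta$-slope* of $F$ at $x\in D$ if $F(y)\ge F(x)+\xi\cdot(y-x)-\eta$ for all $y\in D$.

**Lemma 4.** *Let $\xi_0,\xi_1$ be $\eta$-slopes of $F$ at $x_0,x_1$, where $|x_0-x_1|\le h/K$ and $\overline B_h(x_0)\subset D$. Then*
$$
|\xi_1-\xi_0|\le Kh\big(\mathcal M^-F(x_0)+b|\xi_0|+2\eta/h^2\big).
$$

*Proof.* Put $w=\xi_1-\xi_0$ and $G(y)=F(y)-F(x_0)-\xi_0\cdot(y-x_0)+2\eta$. On $D$ we have $G\ge\eta$ and
$$
G(y)\ge G(x_1)+w\cdot(y-x_1)-\eta\ge w\cdot(y-x_1).
$$
So $G(x_0+hz)\ge h(w\cdot z)_+-|w|h/K$ for $|z|\le 1$. By (6), for every $\mu\in\mathcal P$,
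$$
\frac{|w|h}{K}\le\int G(x_0+hz)\,d\mu\le\int\big(F(x_0+hz)-F(x_0)\big)d\mu+bh^2|\xi_0|+2\eta .
$$
Take the infimum over $\mu$. ∎

## 3. A maximum principle below $L^N$

We use the local form of Gehring's lemma (see [8, Chapter 6]). Let $m>1$ and $0\le\Gamma\in L^m(B_4)$. Suppose that $(\operatorname{avg}_B\Gamma^m)^{1/m}\le A\operatorname{avg}_{4B}\Gamma$ for every ball $B$ with $4B\subset B_4$. Then $\|\Gamma\|_{L^{m_1}(B_2)}\le C\|\Gamma\|_{L^1(B_4)}$, where $m_1>m$ and $C$ depend only on $N,m,A$.

**Proposition 5.** *There is $p\in(N/2,N)$ with the following property. If $\rho\ge h$, $b\rho\le b_0$, $v$ is bounded and Borel, $\mathcal M^+v\ge-f$ in $B_\rho(x_0)$, and $v\le0$ outside this ball, then*
$$
\sup v\le C\rho^{2-N/p}\|f\|_{p,h}.
$$

*Proof.* By scaling, assume that the ball is $B_1$. Then $h\le1$ and $b\le b_0$.

*Step 1: the estimate with $N$ in place of $p$.* Suppose $m=\sup v>0$. Put $F=-v$ and $D=B_2$, and let $0<\eta<m/2$. For $|\xi|<m/8$, choose $x(\xi)\in D$ minimizing $F(y)-\xi\cdot y$ over $D$ up to an error $\eta$. Then $\xi$ is an $\eta$-slope at $x(\xi)$. Moreover $F(x(\xi))\le-7m/8+\eta+m/4<0$, so $x(\xi)\in B_1$.

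By Lemma 4, the set of $\xi$ for which $x(\xi)$ lies in a given cell $Q$ has diameter at most $Kh(\sup_Qf+bm+2\eta/h^2)$. These sets cover $B_{m/8}$. Summing over the cells that meet $B_1$ and letting $\eta\to0$ gives
$$
m^N\le C\sum_Q|Q|\big(\sup_Qf+bm\big)^N\le C\|f\|_{N,h}^N+Cb^Nm^N.
$$
The last term is absorbed if $b_0$ is small.

*Step 2: a Markov chain.* Fix $\eta>0$ and $x_1\in B_1$. For each $x\in B_1$ choose $\mu_x\in\mathcal P$ with
$$
\int v(x+hz)\,d\mu_x\ge v(x)-h^2(f(x)+\eta). \tag{9}
$$
We may take $\mu_x$ finitely supported. Indeed, the mean of the bounded finite-dimensional random vector $(z,\ z\otimes z,\ v(x+hz))$ is a finite convex combination of its values. For $x\notin B_1$, let $\mu_x$ be uniform on $\{\pm e_i\}$.

Let $(X_k)$ be the chain started at $x_1$ that jumps from $x$ to $x+hz$ with $z\sim\mu_x$. Its set $\Sigma$ of reachable states is countable, so no measurable selection is needed.

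Let $T$ be the exit time from a ball $B_s(y)\subset B_4$ with $s\ge h$. For $x\in\Sigma\cap B_s(y)$, optional stopping and (7) give
$$
\tfrac12\big(s^2-|x-y|^2\big)\le h^2\,\mathbb E_xT\le8s^2/\lambda. \tag{10}
$$
For bounded $\varphi\ge0$ we also have
$$
h^2\,\mathbb E_x\sum_{k<T}\varphi(X_k)\le Cs\|\varphi\|_{N,h}. \tag{11}
$$
To see this, let $V(x)$ be the left side for $x\in\Sigma\cap B_s(y)$, and let $V=0$ elsewhere. Then $V$ is bounded and Borel, and $\mathcal M^+V\ge-\varphi$ in $B_s(y)$. On $\Sigma$ this follows from the Markov property, and off $\Sigma$ it holds because $V$ attains its minimum there. So Step 1 applies, after decreasing $b_0$.

*Step 3: a reverse Hölder inequality.* Let $\tau$ be the exit time from $B_4$. Define the measure
$$
G(U)=h^2\,\mathbb E_{x_1}\sum_{k<\tau}\mathbf 1_U(X_k),
$$
and put $\Gamma=G(Q)/|Q|$ on each cell $Q$. By (10), $\int\Gamma\le C$. With $N'=N/(N-1)$, we claim that
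$$
\big(\operatorname{avg}_{B_s(y)}\Gamma^{N'}\big)^{1/N'}\le C\operatorname{avg}_{B_{4s}(y)}\Gamma\qquad\text{if }B_{4s}(y)\subset B_4. \tag{12}
$$
If $s<h$, every cell $Q$ meeting $B_s(y)$ satisfies $|Q\cap B_{2s}(y)|\ge cs^N$, and (12) follows.

Let $s\ge h$. Let $U\subset B_{2s}(y)$ be the union of the cells meeting $B_s(y)$, and put $\varphi=\Gamma^{N'-1}\mathbf 1_U$. Since $\varphi$ is constant on cells, $\|\varphi\|_{N,h}\le C\|\varphi\|_{L^N}$.

Consider the successive excursions of the chain that begin at a visit to $U$ and end at the next exit from $B_{3s}(y)$. Let $J$ be the expected number of excursions that begin before $\tau$. Each of them ends no later than $\tau$. The strong Markov property, with (11) and (10), gives
$$
\int_U\Gamma^{N'}=\int\varphi\,dG\le CJs\Big(\int_U\Gamma^{N'}\Big)^{1/N},\qquad Js^2\le G(B_{3s}(y))\le\int_{B_{4s}(y)}\Gamma .
$$
Hence $\|\Gamma\|_{L^{N'}(U)}\le Cs^{-1}\int_{B_{4s}(y)}\Gamma$, which proves (12).

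*Step 4: conclusion.* By Gehring's lemma, $\|\Gamma\|_{L^{p'}(B_2)}\le C$ for some $p'>N'$. Decreasing $p'$, we may assume that its conjugate exponent $p$ lies in $(N/2,N)$. By (9) and optional stopping at the exit from $B_1$,
$$
v(x_1)\le\int_{B_1}(f+\eta)\,dG\le\int_{B_2}f^{[h]}\,\Gamma+C\eta\le C\|f\|_{p,h}+C\eta .
$$
Let $\eta\to0$. ∎

From now on, $p$ is this exponent.

**Corollary 6.** *Let $B=B_\rho(x_0)$, with $\rho\ge h$ and $b\rho\le b_0$. There is a Borel function $w$ such that $\mathcal M^+w\le-f$ in $B$ and $0\le w\le C\rho^{2-N/p}\|f\|_{p,h}$.*

*Proof.* Put $w_0=0$ and
$$
w_{k+1}=\mathbf 1_B\Big(\sup_{\mu\in\mathcal P}\int w_k(\cdot+hz)\,d\mu+h^2f^{[h]}\Big).
$$
The sequence is increasing, and each $w_k$ is lower semicontinuous by Fatou's lemma. By (7) and induction,
$$
w_k(x)\le\tfrac2\lambda(\sup f)\big(4\rho^2-|x-x_0|^2\big)_+ .
$$
The limit $w$ vanishes outside $B$. By monotone convergence, $\mathcal M^+w=-f^{[h]}$ in $B$. Apply Proposition 5 and (8). ∎

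## 4. Estimates for the envelopes

The next lemma controls $\underline u$ below the step length. It is the reason why the covering argument produces no error term.

**Lemma 7.** *If $u\ge0$, $\mathcal M^-u\le f$ in $B_{Kh}(x)$, and $|y-x|\le h/(2K)$, then*
$$
\underline u(y)\le K\big(\underline u(x)+h^2\sup f\big).
$$

*Proof.* Let $x'\in B_{Kh}(x)$ and $d=|y-x'|$, so that $d<Kh+h/(2K)$. If $d<Kh$, then $\underline u(y)\le u(x')$.

Otherwise put $e=(y-x')/d$. For $|z|\le1$ with $z\cdot e\ge1/K$,
$$
|y-x'-hz|^2\le d^2-\frac{2dh}K+h^2\le d^2-\frac{dh}{K}\le\Big(d-\frac h{2K}\Big)^2<(Kh)^2 .
$$
Thus $u(x'+hz)\ge\underline u(y)$ for these $z$. By (6), $u(x')+h^2f(x')\ge\underline u(y)/K$. Take the infimum over $x'$. ∎

**Lemma 8.** *There are $M\ge K$ and $c>0$ such that the following holds for every $s>0$ with $bs\le b_0$. If $u\ge0$, $\mathcal M^-u\le0$ in $B_{7s+Kh}(x_0)$, and $\inf_{B_{5s}(x_0)}\underline u<t$, then*
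$$
|B_s(x_0)\cap\{\underline u<Mt\}|\ge cs^N.
$$

*Proof.* Normalize $x_0=0$ and $s=t=1$. Let $h_1=h_1(N,\lambda)\le1/K$ be small. If $h\ge h_1$, a bounded number of applications of Lemma 7 along segments in $B_5$ gives $\underline u<M$ on all of $B_1$.

Suppose $h<h_1$. Then $u<1$ at some point of $B_6$. Put $a_0=64/\lambda$ and $\psi(x)=e^{-a_0|x|^2}-e^{-49a_0}$. On the annulus $1/8\le|x|<7$, Taylor's formula gives
$$
\mathcal M^-\psi\ge e^{-a_0|x|^2}\big(2a_0^2\lambda|x|^2-a_0\big)-C(b+h)\ge c_1>0,
$$
provided $b_0$ and $h_1$ are small.

Let $m=\inf_{B_{1/8}}u$. We claim that $u\ge m\psi$. This is clear off the annulus, and it is clear if $m=0$. If $m>0$ and $\inf(u-m\psi)<0$, a minimizing sequence for $u-m\psi$ eventually lies in the annulus. Along it $\mathcal M^-u\ge mc_1-o(1)$, a contradiction. The claim gives
$$
m<M_1:=\big(e^{-36a_0}-e^{-49a_0}\big)^{-1}.
$$

For $y\in B_{1/8}$, the infimum over $x\in\mathbb R^N$ of $u(x)+16M_1|x-y|^2$ is therefore less than $2M_1$. Choose a point $x(y)$ where the value is less than $2M_1$ and within $h^2$ of the infimum. Then $u(x(y))<2M_1$ and $x(y)\in B_{1/2}$.

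The vector $32M_1y$ is an $h^2$-slope of $F=u+16M_1|\cdot|^2$ at $x(y)$, with $D=\mathbb R^N$. By (7), $\mathcal M^-F\le32M_1$ in $B_{1/2}$. By Lemma 4, the set of $y$ for which $x(y)$ lies in a given cell has diameter at most $Ch$. So at least $ch^{-N}$ cells contain some $x(y)$. Each of these cells lies in $B_1\cap\{\underline u<2M_1\}$. ∎

**Proposition 9.** *There is $q\in(0,1]$ such that, if $\rho\ge Kh$, $6b\rho\le b_0$, $u\ge0$ and $\mathcal M^-u\le f$ in $B_{6\rho}(x_0)$, then*
$$
\big(\operatorname{avg}_{B_\rho(x_0)}\underline u^{\,q}\big)^{1/q}\le C\Big(\inf_{B_\rho(x_0)}\underline u+\rho^{2-N/p}\|f\|_{p,h}\Big).
$$

*Proof.* Replacing $u$ by $u+w$, with $w$ from Corollary 6 for $B_{6\rho}(x_0)$, we may assume $f=0$. Let $x_0=0$, let $t>\inf_{B_\rho}\underline u$, and put $D_k=B_\rho\cap\{\underline u\ge M^kt\}$ for $k\ge0$.

For $x\in D_{k+1}$ let $d=\operatorname{dist}(x,B_\rho\setminus D_k)$. Then $d<2\rho$, and $d>0$ by Lemma 7. Put $s=d/4$ and $x'=(1-s/\rho)x$. Then
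$$
B_s(x')\subset B_\rho\cap B_d(x)\subset D_k,\qquad B_{7s+Kh}(x')\subset B_{6\rho},
$$
and $B_{5s}(x')$ meets $B_\rho\setminus D_k$. Lemma 8 gives
$$
|B_d(x)\cap(D_k\setminus D_{k+1})|\ge cd^N .
$$
Vitali's covering lemma, applied to the balls $B_d(x)$, yields $|D_{k+1}|\le C|D_k\setminus D_{k+1}|$. Hence $|D_k|\le\vartheta^k|B_\rho|$, with $\vartheta=C/(1+C)<1$.

Choose $q\in(0,1]$ with $M^q\vartheta<1$. Summing over $k$ gives $\operatorname{avg}_{B_\rho}\underline u^{\,q}\le Ct^q$. Let $t$ decrease to $\inf_{B_\rho}\underline u$. ∎

From now on, constants and the meaning of "small $h$" may also depend on $b$, on the fixed radii, and on the other fixed parameters in each statement. We abbreviate $\|f\|=\|f\|_{p,h}$. By (8), $h^2\sup f\le C\|f\|$.

**Proposition 10.** *Let $0<r<s<R$, let $u\ge0$, and let $h$ be small.*

*(i) If $\mathcal M^-u\le f$ in $B_R$, then $\|\underline u\,\mathbf 1_{B_s}\|_{q,h}\le C(\inf_{B_r}u+\|f\|)$.*

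*(ii) If $\mathcal M^+u\ge-f$ in $B_R$, then $\sup_{B_r}u\le C(\|\overline u\|_{L^q(B_s)}+\|f\|)$.*

*Proof.* (i) Fix $\rho>0$ with $7\rho\le R-s$ and $6b\rho\le b_0$, and assume $Kh\le\rho$. For $x\in B_s$ put $I(x)=(\operatorname{avg}_{B_\rho(x)}\underline u^{\,q})^{1/q}$. Proposition 9 gives $I(x)\le C(u(x)+\|f\|)$.

If $x,y\in B_s$ and $|x-y|\le\rho$, then $|B_\rho(x)\cap B_\rho(y)|\ge c\rho^N$, so $\inf_{B_\rho(y)}\underline u\le CI(x)$. Hence $I(y)\le C(I(x)+\|f\|)$. Chaining and covering give
$$
\|\underline u\|_{L^q(B_{s+h})}\le C\Big(\inf_{B_r}u+\|f\|\Big).
$$
Finally, $\lceil2K\rceil$ applications of Lemma 7 give
$$
(\underline u\,\mathbf 1_{B_s})^{[h]}\le C(\underline u+h^2\sup f)\,\mathbf 1_{B_{s+h}} .
$$

(ii) Fix $c_0\in(0,1/7]$ with $6bc_0R\le b_0$. Let $r\le t<t'\le s$ and $x\in B_t$. Put $\rho=c_0(t'-t)$ and $S=\sup_{B_{t'}}u$.

Suppose $\rho\ge Kh$. The function $(S-u)_+$ equals $S-u$ on $B_{7\rho}(x)$, so Proposition 9 applies to it. Its lower envelope on $B_\rho(x)$ is $S-\overline u$. Averaging $S^q\le(S-\overline u)^q+\overline u^{\,q}$ over $B_\rho(x)$, we obtain
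$$
S\le C_1\big(S-u(x)+\|f\|+\rho^{-N/q}\|\overline u\|_{L^q(B_s)}\big)
$$
with $C_1>1$.

If $\rho<Kh$, then $u(x)\le\overline u$ on $B_\rho(x)$, so $u(x)\le C\rho^{-N/q}\|\overline u\|_{L^q(B_s)}$. In both cases,
$$
\sup_{B_t}u\le(1-C_1^{-1})\sup_{B_{t'}}u+C(t'-t)^{-N/q}\|\overline u\|_{L^q(B_s)}+\|f\|.
$$
Iterate along $t_j=s-(s-r)\zeta^j$, where $\zeta\in(0,1)$ satisfies $(1-C_1^{-1})\zeta^{-N/q}<1$. Since $u$ is bounded, (ii) follows. ∎

**Lemma 11.** *Let $0<r<t<s<R$, $\omega\in(0,1)$, $A,n\ge1$ and $E\ge0$. Let $u\ge0$ satisfy (5) in $B_R$, and put $g=\underline u\,\mathbf 1_{B_s}$. Suppose that*
$$
u\le A\Big(\sum_{k\ge0}\omega^kg^{[(k+1)nh]}+h^2\sup f\Big)+E\qquad\text{in }B_t. \tag{13}
$$
*Then, for small $h$, we have $\sup_{B_r}u\le C(\inf_{B_r}u+\|f\|+E)$. The constants do not depend on $E$.*

*Proof.* Let $t'=(r+t)/2$ and assume $Kh\le t-t'$. On $B_{t'}$, the function $\overline u$ is bounded by the right side of (13) with each radius increased by $Kh$. Since $q\le1$, (8) gives
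$$
\int_{B_{t'}}\overline u^{\,q}\le C\sum_{k\ge0}\omega^{kq}\big((k+1)n+K\big)^N\|g\|_{q,h}^q+C\|f\|^q+CE^q .
$$
The series converges. Apply Proposition 10(i) to bound $\|g\|_{q,h}$, and Proposition 10(ii) with $t'$ in place of $s$. ∎

## 5. Proofs of Theorems 1(a) and 2

Put $h=\Lambda\varepsilon$ and $\lambda=\beta/((N+2)\Lambda^2)$. If $|\int z\,d\nu|\le b\varepsilon$, the image of $\alpha\nu+\beta\,\mathrm{Unif}(B_1)$ under $z\mapsto z/\Lambda$ belongs to $\mathcal P$. So each inequality in (1) implies the corresponding one in (5). By (8), $\|f\|\le C\|f\|_{p,\varepsilon}$.

Let $s<R$, and suppose $u\ge0$ and $L^-u\le f$ in $B_R$. We first show that, for small $\varepsilon$,
$$
\operatorname{avg}_{B_h(x)}u\le C\big(\underline u(x)+h^2\sup f\big)\qquad(x\in B_s). \tag{14}
$$
In $B_R$ we have $u(y)\ge\beta\operatorname{avg}_{B_\varepsilon(y)}u-\varepsilon^2\sup f$. Iterate this $j$ times, where $j>(K+1)\Lambda$ is a fixed integer. The $j$-fold convolution of $\mathrm{Unif}(B_1)$ has a continuous density that is positive in $B_j$. For $y\in B_{Kh}(x)$ we have $B_h(x)\subset B_{(K+1)\Lambda\varepsilon}(y)$, and therefore
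$$
u(y)\ge c\operatorname{avg}_{B_h(x)}u-j\varepsilon^2\sup f .
$$
Taking the infimum over $y$ proves (14).

**Proof of Theorem 2.** Fix $s\in(r,R)$. For small $\varepsilon$, Fubini's theorem and Jensen's inequality give
$$
\int_{B_r}u^q\le\int_{B_s}\big(\operatorname{avg}_{B_h(x)}u\big)^q\,dx .
$$
The first assertion follows from (14) and Proposition 10(i). Under the additional hypotheses, (14) gives (13) with $E=0$, and Lemma 11 applies. ∎

**Proof of Theorem 1(a).** Choose $r<t<s<R$ and $0<\theta<\operatorname{arccosh}(1/\alpha)$ with $\theta(s-t)>a\Lambda$. Take $h$ so small that $s+h<R$ and $\alpha(1+bh)\cosh\theta\le1$.

Let $Pv(x)$ be the supremum of $\int v(x+hz)\,d\pi(z)$ over probability measures $\pi$ on $\overline B_1$ with $|\int z\,d\pi|\le bh$. The operator $P$ is monotone and subadditive. Put $g=\underline u\,\mathbf 1_{B_s}$ and $S=\sup_{B_R}u$. From $L^+u\ge-f$ and (14), there is a constant $A$ such that
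$$
u\le\alpha Pu+A(g+h^2\sup f)\qquad\text{in }B_s. \tag{15}
$$

Define
$$
W=A\Big(\sum_{k\ge0}\alpha^kg^{[(k+1)h]}+\beta^{-1}h^2\sup f\Big),\qquad \Psi(x)=S\,\frac{\cosh(\theta|x|/h)}{\cosh(\theta s/h)} .
$$
Since $Pg^{[kh]}\le g^{[(k+1)h]}$ for $k\ge1$, we have
$$
\alpha PW+A(g+h^2\sup f)\le W. \tag{16}
$$

We claim that $\alpha P\Psi\le\Psi$. Write $x=|x|e$ with $|e|=1$. For $|z|\le1$,
$$
|x+hz|^2\le\frac{1+z\cdot e}2(|x|+h)^2+\frac{1-z\cdot e}2(|x|-h)^2 .
$$
The function $y\mapsto\cosh(\theta\sqrt y/h)$ is increasing and convex on $[0,\infty)$, because its power series has positive coefficients. Hence, for every admissible $\pi$,
$$
\begin{aligned}
\int\cosh\frac{\theta|x+hz|}h\,d\pi
&\le\frac{1+bh}2\Big[\cosh\Big(\frac{\theta|x|}h+\theta\Big)+\cosh\Big(\frac{\theta|x|}h-\theta\Big)\Big]\\
&=(1+bh)\cosh\theta\,\cosh\frac{\theta|x|}h .
\end{aligned}
$$
This proves the claim.

Let $v=u-W-\Psi$. On $B_R\setminus B_s$ we have $\Psi\ge S$, so $v\le0$ there. In $B_s$, (15), (16) and the claim give $v\le\alpha Pv$. Thus $\sup_{B_R}v_+\le\alpha\sup_{B_R}v_+$, and so $v\le0$ in $B_R$. In particular,
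$$
u\le W+2Se^{-\theta(s-t)/h}\qquad\text{in }B_t .
$$
Lemma 11 now yields
$$
\sup_{B_r}u\le C\Big(\inf_{B_r}u+\|f\|\Big)+Ce^{-\theta(s-t)/(\Lambda\varepsilon)}S .
$$
Since $\theta(s-t)>a\Lambda$, the coefficient of $S$ is at most $e^{-a/\varepsilon}$ for small $\varepsilon$. ∎

## 6. Optimality: proof of Theorem 1(b)

We take a truncated fundamental solution with pole just outside $B_r$. By changing it on a null set, we turn it into an exact solution of a linear equation.

Let $\theta=\operatorname{arccosh}(1/\alpha)$. Put $\Phi(\rho)=\rho^{2-N}$ if $N\ge3$, and $\Phi(\rho)=\log(3R'/\rho)$ if $N=2$. With $C$ as in (4), fix $t\in(0,(R-r)/2)$ so small that
$$
\Phi(2t)>C\Phi(r). \tag{17}
$$
Set
$$
x_*=(r+2t)e_1,\qquad H=\Phi(t/4),\qquad U(x)=\min\{\Phi(|x-x_*|),H\}.
$$
Then $0\le U\le H$ in $B_{2R'}$. The function $U$ is superharmonic, and it is harmonic outside $\overline B_{t/4}(x_*)$.

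Let $\varepsilon<\min\{t/4,R'/\Lambda\}$ and $\ell=\Lambda\varepsilon/(1+\varepsilon)$. Fix an integer $m>2\Lambda\sqrt N$, and define
$$
Z=\Big\{x\in\tfrac\ell m\mathbb Z^N:\ x\cdot e_1>r+t\Big\},\qquad k(x)=\Big\lceil\frac{x\cdot e_1-r-t}\ell\Big\rceil,
$$
$$
V(x)=\frac{2H}\beta\big(\cosh(\theta k(x))-1\big)\mathbf 1_Z(x),\qquad u=(U+V)\mathbf 1_{B_{2R'}} .
$$
The function $u$ is nonnegative, bounded and Borel. The cutoff does not affect $L_\nu u$ in $B_{R'}$.

Write $\pi_z=\frac12(\delta_z+\delta_{-z})$, and let $x\in B_{R'}$. Since $Z$ is a null set,
$$
\varepsilon^2L_{\pi_0}u(x)=\beta\big(\operatorname{avg}_{B_\varepsilon(x)}U-U(x)-V(x)\big)\le0 .
$$
We now find $z(x)\in B_\Lambda$ with $L_{\pi_{z(x)}}u(x)\ge0$.

* **If $x\notin Z\cup B_{t/2}(x_*)$,** take $z=0$. The mean value property of $U$ gives equality.

* **If $x\in Z$,** take $z=(\ell/\varepsilon)e_1$. Since $\alpha\cosh\theta=1$,
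$$
\tfrac\alpha2\big(V(x+\ell e_1)+V(x-\ell e_1)\big)=V(x)+2H .
$$
This also holds when $k(x)=1$, because then $V(x-\ell e_1)=0=\frac{2H}{\beta}(\cosh0-1)$. Hence $\varepsilon^2L_{\pi_z}u(x)\ge2H-U(x)>0$.

* **If $x\in B_{t/2}(x_*)\setminus Z$,** let $x+\varepsilon z$ be the point obtained by rounding each coordinate of $x$ down to $\frac\ell m\mathbb Z$. Then $|z|<1$ and $x+\varepsilon z\in Z$. On $Z$ we have $V\ge\frac{2H}\beta(\frac1\alpha-1)=\frac{2H}\alpha$. Hence $\varepsilon^2L_{\pi_z}u(x)\ge H-U(x)\ge0$.

Therefore a convex combination $\nu_x$ of $\pi_0$ and $\pi_{z(x)}$ satisfies $L_{\nu_x}u(x)=0$. The map $z(x)$ is Borel, and so are the weights if we take $\nu_x=\pi_0$ whenever $L_{\pi_0}u(x)=0$. So (4) applies to $u$.

On $B_r$ we have $u=U$, so $\sup_{B_r}u=\Phi(2t)$ and $\inf_{B_r}u\le\Phi(r)$. Since $1/\ell=1/(\Lambda\varepsilon)+1/\Lambda$,
$$
\sup_{B_R}u\le C'e^{a'/\varepsilon},\qquad a'=\frac{\theta(R-r-t)}\Lambda<a_*,
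$$
with $C'$ independent of $\varepsilon$. Now (4) and (17) give $E(\varepsilon)\ge c\,e^{-a'/\varepsilon}$, with $c>0$ independent of $\varepsilon$. Any $a\in(a',a_*)$ has the required property. ∎

## 7. Equations without uniform noise

**Proof of Theorem 3.** *Hölder estimate.* Fix $\rho_0>0$ with $7\rho_0\le R-r$ and $6b\rho_0\le b_0$. Let $x\in B_r$ and $nh\le\rho\le\rho_0$. Write $O(\rho)=\operatorname{osc}_{B_\rho(x)}u$, and let $m_-$ and $m_+$ be the infimum and supremum of $u$ on $B_{7\rho}(x)$. By (O) and (8),
$$
(1-\omega)O(7\rho)\le(\underline u-m_-)+(m_+-\overline u)+C\rho^{2-N/p}\|f\|\qquad\text{in }B_\rho(x).
$$
Take $L^q$ means over $B_\rho(x)$, and apply Proposition 9 to $(u-m_-)_+$ and $(m_+-u)_+$. This gives
$$
(1-\omega)O(7\rho)\le C\big(O(7\rho)-O(\rho)+\rho^{2-N/p}\|f\|\big).
$$
Thus $O(\rho)\le\vartheta\, O(7\rho)+\rho^{2-N/p}\|f\|$ for some fixed $\vartheta<1$. Since $2-N/p>0$, iteration gives
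$$
O(\rho)\le C\rho^\gamma\Big(\operatorname*{osc}_{B_R}u+\|f\|\Big)\qquad(nh\le\rho\le\rho_0).
$$
Take $\rho=|x-y|+nh$. If this exceeds $\rho_0$, the claimed estimate is trivial.

*Harnack inequality.* Fix $r<t<s<R$, assume $s+nh\le R$, and put $g=\underline u\,\mathbf 1_{B_s}$. Since $u\ge0$, condition (O) implies
$$
u\le g+\omega u^{[nh]}+Ah^2\sup f\qquad\text{in }B_s .
$$
Starting from a point of $B_t$, we can iterate this $j=\lfloor(s-t)/(nh)\rfloor$ times. We obtain (13), with a larger $A$ and with $E=\omega^j\sup_{B_R}u$. Lemma 11 finishes the proof, because $C\omega^j\le e^{-c/h}$ for a suitable $c>0$ and all small $h$. ∎

### A sufficient condition for (O)

Let $\sigma$ be a probability measure on $\overline B_1$. Assume that some convolution power of $\sigma$ dominates a positive multiple of Lebesgue measure near $0$. Examples are the uniform measures on a ball or a sphere centred at $0$, and the uniform measure on $\bigcup_i[-e_i,e_i]$.

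**Proposition 12.** *Suppose (5) holds in $B_R$ with the supremum and infimum restricted to those $\mu\in\mathcal P$ with $\mu\ge\beta\sigma$. Then (O) holds, with $n,\omega,A$ depending only on $N,\lambda,\beta,\sigma$.*

*Proof.* Choose $j$ such that $\sigma^{*j}$ dominates a positive multiple of Lebesgue measure on $B_{2K}$, and put $n=K+j+1$. Let $m_-$ and $m_+$ be the infimum and supremum of $u$ on $B_{nh}(x)\subset B_R$. Each of the functions $v=u-m_-$ and $v=m_+-u$ satisfies
$$
v\ge\beta\int v(\cdot+hz)\,d\sigma-h^2\sup f\qquad\text{in }B_{(n-1)h}(x).
$$
Iterating $j$ times gives
$$
\inf_{B_{Kh}(x)}v\ge c\operatorname{avg}_{B_{Kh}(x)}v-jh^2\sup f
$$
with $c\in(0,1)$. Adding the two resulting inequalities proves (O), with $\omega=1-c$ and $A=2j$. ∎

In particular, the Hölder estimate of [1] holds under (1), with $\|f\|_{p,\varepsilon}$ in place of $\sup f$.

### Necessity of (O)

Let $b=0$ and $h=1$, and fix a family $(\mu_x)_{x\in\mathbb R^N}$ in $\mathcal P$. Call $u$ *harmonic* in a set if $u(x)=\int u(x+z)\,d\mu_x(z)$ at each of its points.

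**Corollary 13.** *The following are equivalent. In each statement the constants are independent of $x$ and $u$.*

1. *There are $n\ge K$ and $\omega\in(0,1)$ such that $\operatorname{osc}_{B_K(x)}u\le\omega\operatorname{osc}_{B_n(x)}u$ for all $u$ harmonic in $B_n(x)$.*

2. *There are $C,\gamma,\rho_0>0$ such that, for $\rho\ge\rho_0$, all $u$ harmonic in $B_{2\rho}(x)$, and all $y,y'\in B_\rho(x)$,*
$$
|u(y)-u(y')|\le C\Big(\frac{|y-y'|+1}\rho\Big)^\gamma\operatorname*{osc}_{B_{2\rho}(x)}u .
$$

3. *There are $C\ge1$ and $c,\rho_0>0$ such that, for $\rho\ge\rho_0$ and all $u\ge0$ harmonic in $B_{2\rho}(x)$,*
$$
\sup_{B_\rho(x)}u\le C\inf_{B_\rho(x)}u+e^{-c\rho}\sup_{B_{2\rho}(x)}u .
$$

*Proof.* Statement 1 implies statements 2 and 3 by Theorem 3 and scaling. Statement 2 implies statement 1 on taking $n=2\rho$ large.

Assume statement 3, and fix $\rho\ge\max\{\rho_0,K\}$. Let $u$ be harmonic in $B_{3\rho}(x)$, with infimum $m_-$ and supremum $m_+$ there. Apply statement 3 to $(u-m_-)_+$ and $(m_+-u)_+$, and add the results. This gives
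$$
\operatorname*{osc}_{B_\rho(x)}u\le\frac{C-1+2e^{-c\rho}}{C+1}\,(m_+-m_-).
$$
The factor is less than $1$, so statement 1 holds with $n=3\rho$. ∎
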